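\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Np}{\mathbb N_+}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ev}{\mathsf{Even}}
\newcommand{\Od}{\mathsf{Odd}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}
\newcommand{\poly}{\cdot|G|^{O(1)}}

\title{Hankel Rank and Generalized Domination\\ in Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
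\maketitle

\begin{abstract}
Given sets $\sigma,\rho$ of non-negative integers, a $(\sigma,\rho)$-set of a graph is a selection of vertices in which the number of selected neighbors lies in $\sigma$ for every selected vertex and in $\rho$ for every other vertex. Optimal running times parameterized by treewidth are known for counting when both sets are finite or cofinite [Focke et al., SODA 2023], and for deciding when both are residue classes with the same modulus [Greilhuber, Schepper, and Wellnitz, STACS 2025].

We settle the counting problem for \emph{all} sets. Apart from three trivial families, the optimal base $c_{\sigma,\rho}$ is given by a short formula in the ranks of the Hankel matrices of $\sigma$ and $\rho$. We count the solutions of every size in time $c_{\sigma,\rho}^{\tw}\cdot n^{O(1)}$, and no smaller base is possible unless the Primal Pathwidth SETH fails. If one of the sets is not ultimately periodic, no base suffices.

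The same methods give tight bounds for the decision problem with residue classes of arbitrary moduli. They also give tight bounds for randomized minimization with complements of residue classes, of finite arithmetic progressions, and of the set of powers of two.
\end{abstract}

\section{Introduction}

\textsc{Independent Set}, \textsc{Dominating Set}, and \textsc{Perfect Code} all restrict how many selected neighbors a vertex may have. Telle and Proskurowski~\cite{Telle,TP} made this into a general framework. Fix non-empty sets $\sigma,\rho\subseteq\N=\{0,1,\dots\}$. A set $S$ of vertices of a graph $G$ is a \emph{$(\sigma,\rho)$-set} if $|N(v)\cap S|\in\sigma$ for all $v\in S$ and $|N(v)\cap S|\in\rho$ for all $v\notin S$. One may ask whether such a set exists, how small or large it can be, or how many there are.

If $G$ comes with a tree decomposition of width $\tw$, many of these problems can be solved in time $c^{\tw}\poly$. Following Lokshtanov, Marx, and Saurabh~\cite{LMS}, one wants to know the least possible base $c$. Greilhuber, Schepper, and Wellnitz~\cite{GSW} pose the task in full generality.
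\begin{center}
\emph{Find the optimal base for every pair $(\sigma,\rho)$, or show that no base suffices.}
\end{center}
Focke et al.~\cite{F1,F2} solved it for counting with finite or cofinite sets and for deciding with finite sets. Greilhuber and Marx~\cite{GM} solved it for minimization when each set is finite or of the form $\{k,k+1,\dots\}$. For two residue classes with a common modulus $m\ge2$, the main theorem of~\cite{GSW} decides for every size whether a solution exists, in time $m^{\tw}\poly$, and that paper shows this base to be optimal. Beyond these families, Chapelle~\cite{Chapelle} gave an algorithm for ultimately periodic sets without an explicit base, and proved $\mathsf W[1]$-hardness for certain sets with large gaps.

The lower bounds in~\cite{F2,GSW} assume the Strong Exponential Time Hypothesis (SETH) or its counting variant. Subexponential algorithms for 3-SAT were announced in October 2026. We therefore use a weaker hypothesis, which is not known to be affected (see~\cite{LV}).

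\begin{hypothesis}[pw-SETH, Lampis~\cite{Lampis}]
For no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^{\pw}\cdot|\varphi|^{O(1)}$, given a formula $\varphi$ and a path decomposition of width $\pw$ of its primal graph.
\end{hypothesis}

\paragraph{Beyond Residue Classes.}
The \emph{rank} of a sequence $f$ is the rank of its Hankel matrix $(f(i+j))_{i,j\ge0}$, that is, the least order of a linear recurrence for $f$. For $\tau\subseteq\N$, let $\rk\tau$ be the rank over $\Q$ of its indicator sequence. It is finite exactly when $\tau$ is ultimately periodic.

\begin{definition}\label{def:base}
Let $m$ be the greatest common divisor of all differences of two elements of $\sigma$ and all differences of two elements of $\rho$; thus $m=0$ for two singletons. Put
\[
\base(r,r')=\begin{cases}
r+r'&\text{if }m=1,\\
r+1&\text{if $m=2$ and $r=r'$ is odd},\\
\max(r,r')&\text{otherwise,}
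\end{cases}
\]
and $c_{\sigma,\rho}=\base(\rk\sigma,\rk\rho)\in\N\cup\{\infty\}$.
\end{definition}

\begin{mtheorem}\label{m:alg}
Let $\sigma$ and $\rho\ne\{0\}$ be ultimately periodic. Given a graph $G$ with a tree decomposition of width $\tw$, we can count its $(\sigma,\rho)$-sets of every size in time $c_{\sigma,\rho}^{\tw}\poly$.
\end{mtheorem}

Call $(\sigma,\rho)$ \emph{trivial} if $\rho=\{0\}$, if $\sigma=\rho=\N$, or if both sets are residue classes modulo~$2$. The solutions are then, respectively, the unions of components with all degrees in $\sigma$, all vertex sets, or the solutions of a linear system over $\mathbb F_2$. For every other pair, our base is optimal.

\begin{mtheorem}\label{m:count}
Let $(\sigma,\rho)$ be any non-trivial pair, and let $1\le\gamma<c_{\sigma,\rho}$. Unless the pw-SETH fails, the $(\sigma,\rho)$-sets of a graph $G$ cannot be counted in time $\gamma^{\pw}\poly$, even if a path decomposition of width $\pw$ is given.
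\end{mtheorem}

We assume nothing else about the sets, not even that they are decidable.

\paragraph{Optimization and Decision.}
If we do not count, the indicator can be replaced by any sequence with the same support, and the rank may drop. The obstruction is a \emph{triangle of order $h$} in $\tau$: pairs $(a_i,b_i)\in\N^2$, $0\le i<h$, with $a_i+b_i\in\tau$ and $a_i+b_j\notin\tau$ for $i<j$. These are the half-induced matchings of Marx, Sankar, and Schepper~\cite{MSS}. A \emph{global field} is a finite extension of $\Q$ or of some $\mathbb F_p(z)$.

\begin{mtheorem}\label{m:opt}
Let $\rho\neq\{0\}$.
\begin{enumerate}
\item[(a)] Let $\sigma$ and $\rho$ be the supports of sequences of finite ranks $r,r'$ over a common global field. Then a bounded-error randomized algorithm decides, for every size, whether $G$ has a $(\sigma,\rho)$-set of that size, in time $\base(r,r')^{\tw}\poly$.
\item[(b)] Let $0\notin\rho$, and let $\sigma$ and $\rho$ have triangles of orders $h,h'$. Put $h^*=h+h'$ if $m=1$ and $h^*=\max(h,h')$ otherwise. Unless the pw-SETH fails, the minimization problem cannot be solved in time $\gamma^{\pw}\poly$ for any $1\le\gamma<h^*$.
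\end{enumerate}
\end{mtheorem}

Table~\ref{tab:sets} lists sets for which rank and order agree. If $0\notin\rho$, parts (a) and (b) match for any two sets from the first four rows, and for any two from rows one, two, and five. The one exception is the middle line of Definition~\ref{def:base}, which here arises only for two finite sets and is covered by~\cite{F2,GM}. Our reductions are deterministic, so they also exclude randomized algorithms under the randomized form of the pw-SETH.

\begin{table}[t]
\centering\small
\begin{tabular}{llcl}
\toprule
set & sequence & rank and order & $(a_i,b_i)$\\
\midrule
finite, with maximum $k$ & indicator & $k+1$ & $(k-i,\ i)$\\
$\{n: n\equiv u \pmod k\}$ & indicator & $k$ & $(u+k-i,\ i)$\\
$\{n: n\not\equiv u \pmod k\}$, $k\ge2$ & $\zeta^n-\zeta^u$, $\zeta=e^{2\pi\mathrm i/k}$ & $2$ & $(u+i,\ 1-i)$\\
$\N\setminus\{u+jd: 0\le j<k\}$ & $\prod_j(n-u-jd)$ & $k+1$ & $(u+id,\ (k-i)d)$\\
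$\N\setminus\{1,2,4,8,\dots\}$ & $(1+z)^n+z^n+1\in\mathbb F_2(z)$ & $3$ & $(1+i,\ 2-i)$\\
\bottomrule
\end{tabular}
\caption{Sets for which Main Theorem~\ref{m:opt} is tight. The last sequence is Lech's example~\cite{Lech}.}\label{tab:sets}
\end{table}

For residue classes we also settle the plain decision problem. It is easy if $0\in\rho$, if $\sigma=\N$, or if both moduli equal $2$.

\begin{mtheorem}\label{m:dec}
Let $\sigma$ and $\rho$ be residue classes with moduli $m_\sigma,m_\rho\ge2$, not both equal to $2$, and let $0\notin\rho$. Put $c=m_\sigma+m_\rho$ if the moduli are coprime and $c=\max(m_\sigma,m_\rho)$ otherwise. Whether $G$ has a $(\sigma,\rho)$-set can be decided in time $c^{\tw}\poly$. Unless the pw-SETH fails, it cannot be decided in time $\gamma^{\pw}\poly$ for any $1\le\gamma<c$.
\end{mtheorem}

\paragraph{Our Contribution.}
A residue class modulo $k$ has rank $k$, so Main Theorem~\ref{m:alg} contains the algorithm of~\cite{GSW}. For finite and cofinite sets, $c_{\sigma,\rho}$ is the constant of~\cite{F1}. The rank can be smaller than the number of states of a minimal automaton: the set $\{n:n\equiv0,1\pmod4\}$ needs four states but has rank three.

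Our theorems answer several questions from~\cite{GSW}. They give the optimal base for different moduli and, for counting, for all ultimately periodic sets. For \textsc{Non-$0\pmod k$ Dominating Set}~\cite{CJ} with $k\ge3$, the optimal base is $2k$ for counting and $4$ for randomized minimization. For $\sigma=\N\setminus\{1,2,4,\dots\}$ and any ultimately periodic $\rho\ne\{0\}$, minimization has a single-exponential randomized algorithm, whereas counting has no single-exponential algorithm.

Finally, let $\sigma$ and $\rho$ be arbitrary cofinite sets that miss $k$ and $k'$ integers. Using polynomials as in the fourth row of Table~\ref{tab:sets}, we get a randomized algorithm with base at most $k+k'+2$. The deterministic algorithm of~\cite{F1}, which uses representative sets, has base $2(\max(k,k')+1)^{\omega+1}$, where $\omega$ is the exponent of matrix multiplication.

\paragraph{Our Techniques.}
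The algorithm uses the edge-counting identity and the defining sets of~\cite{F1,GSW}. Its join operation is a border-rank argument in the manner of Bini~\cite{Bini}; see~\cite{Rooij,BCLP} for algebraic treatments of joins. Replacing a $0/1$ matrix by a low-rank matrix with the same support, and then using random weights, is an idea that Jansen and Nederlof~\cite{JN} applied to coloring.

The lower bounds keep the two-step design of~\cite{CM,F2,GSW}, in which relations are first allowed and then removed. Turning matrix rank into hardness of counting follows~\cite{CLN}, and a Hankel system is already solved in~\cite{F2} for cofinite sets. Interpolation along paths is classical~\cite{Vadhan}. The main new step is the removal of relations for arbitrary sets, where no useful gadget need exist at any finite size.

\paragraph{Further Directions.}
We do not determine the base of the decision and optimization problems for all sets. Main Theorem~\ref{m:opt} leaves a gap whenever the least rank of a sequence with support $\tau$ exceeds the largest order of a triangle in $\tau$. Closing it seems related to the asymptotic matrix parameters of Groenland et al.~\cite{GMNPR}. We also do not know whether Main Theorem~\ref{m:opt}(a) can be derandomized.

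\section{Technical Overview}

\subsection{Upper Bounds}
We record that a vertex $v$ of a bag has $n$ selected neighbors by the monomial $x_v^n$. Only the remainder of this monomial modulo the minimal polynomial of the relevant sequence matters. This leaves $\rk\sigma$ states for a selected vertex and $\rk\rho$ states for an unselected one, and a join becomes a multiplication. If $m\ne1$, the table entries are homogeneous for a grading modulo $m$, and this accounts for the other two lines of Definition~\ref{def:base}.

\subsection{Lower Bounds}
A \emph{weighted relation} on a tuple of vertices, its \emph{scope}, assigns a rational number to each selection of these vertices. For a graph with weighted relations, let $Z$ be the sum, over all $(\sigma,\rho)$-sets, of the product of the values of the relations. A path decomposition must contain each scope in some bag.

\begin{lemma}\label{lem:rel}
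Let $\rho\ne\{0\}$ and $1\le\gamma<c_{\sigma,\rho}$. There is a finite set of weighted relations for which $Z$ cannot be computed in time $\gamma^{\pw}\poly$, unless the pw-SETH fails.
\end{lemma}

Call a finite set of relations \emph{available} if computing $Z$ has a polynomial-time Turing reduction to counting $(\sigma,\rho)$-sets that increases the width of the path decomposition by only an additive constant.

\begin{lemma}\label{lem:remove}
For a non-trivial pair, every finite set of weighted relations is available.
\end{lemma}

\begin{proof}[Proof of Main Theorem~\ref{m:count}]
Apply Lemma~\ref{lem:remove} to the relations of Lemma~\ref{lem:rel}. The additive loss in width changes the running time by a constant factor.
\end{proof}

The difficulty in Lemma~\ref{lem:remove} is to inspect a vertex without giving it a selected neighbor. If both sets contain a long initial interval, no small gadget forces any vertex to be unselected. We use the observation that extending a pendant graph by one vertex acts linearly on its solution counts. Interpolation lets us invert this linear map. Applying the inverse to the \emph{empty} pendant graph gives a formal gadget that forces its neighbor to be unselected. Most of Section~\ref{sec:realize} is spent on finding an invertible map and on a few sets of rank at most two.

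\section{Preliminaries}

All constants may depend on $\sigma$ and $\rho$. We write $\Np=\N\setminus\{0\}$ and $[k]=\{1,\dots,k\}$. The sets $\Ev$ and $\Od$ are the \emph{parity classes}. Congruence modulo $0$ means equality. We put $\tau_0=\rho$ and $\tau_1=\sigma$. Outside Section~\ref{sec:upper}, $f_s$ is the indicator of $\tau_s$. We write $r_s$ for the rank of $f_s$. For a selection $S$, let $s_v=1$ if $v\in S$ and $s_v=0$ otherwise. The vertex $v$ is \emph{valid} if $|N(v)\cap S|\in\tau_{s_v}$. See~\cite{Cygan} for nice tree and path decompositions.

\subsection{Sequences}
A sequence $f$ over a field $K$ defines a linear form on $K[x]$ by $f[x^n]=f(n)$. For a polynomial $p$, let $pf$ be the sequence $n\mapsto f[x^np]$. The polynomials with $pf=0$ form an ideal. If it is non-zero, its monic generator is the \emph{minimal polynomial} of $f$, whose degree is the rank. The \emph{window of length $w$} of $f$ is $(f(0),\dots,f(w-1))$. We use the following elementary facts.

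\begin{fact}\label{fact}
\begin{enumerate}
\item[(i)] For large $k$, the windows of length $w$ of the sequences $pf$ with $\deg p\le k$ form a space whose dimension is the minimum of $w$ and the rank of $f$.
\item[(ii)] A rational sequence of finite rank with finitely many values is ultimately periodic. The non-zero roots of its minimal polynomial are simple roots of unity.
\item[(iii)] The sets of rank one are $\N$ and $\{0\}$. The sets of rank two are $\Np$, $\{1\}$, $\{0,1\}$, $\Ev$, and $\Od$.
\end{enumerate}
\end{fact}

\subsection{Partial Solutions and States}
A \emph{graph with portals} has a distinguished independent set $U$. A \emph{partial solution} is a selection for which all vertices outside $U$ are valid. Its \emph{state} is $(s,w)\in\{0,1\}^U\times\N^U$, where $s$ marks the selected portals and $w$ counts their selected neighbors. The next lemma rephrases an identity from~\cite{F1,GSW}.

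\begin{lemma}\label{lem:sparse}
Fix partial solutions with states $(s^0,w^0)$ and $(s^1,w^1)$. For a partial solution with state $(s,w)$, the value $(s^1-s^0)\cdot w$ modulo $m$ depends only on $s$.
\end{lemma}
\begin{proof}
Take $a\in\sigma$ and $b\in\rho$, and partial solutions $S,S'$ with states $(s,w),(s',w')$. Modulo $m$, the number of adjacent pairs in $S\times S'$ is $b|S\setminus U|+(a-b)|(S\cap S')\setminus U|+s\cdot w'$. This number is symmetric in $S$ and $S'$, so
\[
b|S\setminus U|+s\cdot w'\equiv b|S'\setminus U|+s'\cdot w\pmod m .
\]
Take each of the two fixed partial solutions as $S'$ and subtract.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:weighted}
Let $f_0,f_1$ be sequences of finite rank over a global field $K$, with supports $\rho\ne\{0\}$ and $\sigma$, and let $c=\base(r_1,r_0)$. Given weights $y_v\in K$ of polynomial length, the sum
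\[
\sum_{S\subseteq V(G)}\ \prod_{v\in S}y_v\prod_{v\in V(G)}f_{s_v}(|N(v)\cap S|)
\]
can be computed in time $c^{\tw}\poly$.
\end{theorem}

If $m=0$, we replace $m$ by $3$ in this section, which does not change $c$. Then
\begin{equation}\label{eq:c}
\max(r_0,r_1)\le c\qquad\text{and}\qquad\lceil r_0/m\rceil+\lceil r_1/m\rceil\le c .
\end{equation}
For $m\le2$ this follows from Definition~\ref{def:base}. For $m\ge3$ we have $r_0\ge2$, because a sequence of rank one has support $\N$ or $\{0\}$, and $2\lceil r/m\rceil\le r$ holds for all $r\ge2$.

Let $p_s$ be the minimal polynomial of $f_s$. The support of $f_s$ lies in one residue class modulo $m$. Hence, if a polynomial annihilates $f_s$, so does each of its parts with exponents in one residue class. It follows that $p_s=x^eq(x^m)$ for some $0\le e<m$ and some monic $q$.

\subsection{Bounding the Size of a Table}
Consider a node of a nice tree decomposition. Let $X$ be its bag and $F$ the set of vertices forgotten below it. For $s\in\{0,1\}^X$, which we also view as a subset of $X$, put $A_s=\bigotimes_{v\in X}K[x_v]/(p_{s_v})$ and
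\[
Q(s)=\sum_{S\subseteq F}\ \prod_{u\in S}y_u\prod_{u\in F}f_{s_u}\bigl(|N(u)\cap(S\cup s)|\bigr)\prod_{v\in X}x_v^{|N(v)\cap S|}\ \in A_s .
\]
We store only the non-zero terms of the non-zero $Q(s)$.

Let $\Sigma$ be any non-empty set of vectors $s$ with $Q(s)\ne0$. Choose an inclusion-minimal $I\subseteq X$ such that the vectors in $\Sigma$ are determined by their restrictions to $I$. By minimality, for each $\ell\in I$ there is a difference $z_\ell$ of two vectors of $\Sigma$ whose restriction to $I$ is the $\ell$th unit vector. Sorting finds $I$ and the $z_\ell$ in time $|\Sigma|\cdot|X|^{O(1)}$.

Give the monomial $x^n$ the \emph{grade} $(z_\ell\cdot n\bmod m)_{\ell\in I}$. Reduction modulo the polynomials $p_{s_v}$ preserves grades. The non-zero summands of $Q(s)$ come from partial solutions of $G[F\cup X]$ with portals $X$, where the edges inside $X$ are deleted. By Lemma~\ref{lem:sparse}, each $Q(s)$ with $s\in\Sigma$ is therefore homogeneous.

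In a homogeneous element of known grade, the exponents outside $I$ determine the residues of the exponents in $I$. Such an element of $A_s$ thus has at most
\[
B(s)=\prod_{v\in I}\lceil r_{s_v}/m\rceil\prod_{v\in X\setminus I}r_{s_v}
\]
terms. Since $s\in\Sigma$ is determined by its restriction to $I$, \eqref{eq:c} gives
\begin{equation}\label{eq:size}
\sum_{s\in\Sigma}B(s)\le\bigl(\lceil r_0/m\rceil+\lceil r_1/m\rceil\bigr)^{|I|}\max(r_0,r_1)^{|X\setminus I|}\le c^{|X|}.
\end{equation}

\subsection{Faster Join Operations}

\begin{lemma}\label{lem:mult}
Two homogeneous elements of $A_s$ can be multiplied with $B(s)\cdot|X|^{O(1)}$ operations in a fixed finite extension of $K$.
\end{lemma}
\begin{proof}
View the factors $P,P'$ as polynomials in $(x_v)_{v\in I}$ over $R=\bigotimes_{v\notin I}K[x_v]/(p_{s_v})$. We reduce the task to $\prod_{v\in I}\lceil r_{s_v}/m\rceil\cdot|X|^{O(1)}$ multiplications in $R$ and $B(s)\cdot|X|^{O(1)}$ other operations. This suffices: the same reduction, with $m=1$ and with all variables of $R$ in place of $I$, multiplies in $R$ with $\dim R\cdot|X|^{O(1)}$ operations.

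Let $v\in I$ and $d=\lceil r_{s_v}/m\rceil$. The polynomial $p_{s_v}$ divides $q(x^m)$ for some monic $q$ of degree $d$. Over an extension field, write $q(y)=\prod_{i=1}^d(y-\mu_i^m)$, and fix $\nu_1,\dots,\nu_d$ with distinct non-zero $m$th powers. Put $a_i=\mu_i+\varepsilon\nu_i$ and $q_{v,\varepsilon}(y)=\prod_i(y-a_i^m)$. Let $E_\varepsilon$ be the remainder of $PP'$ modulo all $q_{v,\varepsilon}(x_v^m)$, $v\in I$. Its coefficients are polynomials in $\varepsilon$ of degree $O(|I|)$, and $E_0$ reduces to the desired product. So it is enough to compute $E_\varepsilon$ for $O(|I|)$ values of $\varepsilon$.

For all but $O(1)$ values of $\varepsilon$, the numbers $a_i^m$ belonging to each $v$ are distinct and non-zero. On the grid where each $x_v$ runs through its $d$ values $a_i$, the polynomials $E_\varepsilon$ and $PP'$ agree. We evaluate $P$ and $P'$ on this grid and multiply pointwise in $R$. Since $E_\varepsilon$ is homogeneous, the coefficient in $E_\varepsilon$ of a basis monomial of $R$ is a known monomial times a polynomial in the $x_v^m$, of degree less than $d$ in each of them. It is thus determined by its values on the grid.

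Every evaluation and interpolation here applies a Kronecker product of matrices of constant size. Applying one factor at a time gives the claimed cost.
\end{proof}

\subsection{Dynamic Programming Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
At a leaf, $Q=1$. At an introduce node, we copy each entry for both states of the new vertex.

Suppose that $v$ is forgotten, let $X$ be the new bag, and let $Q'$ be the table of the child. For $b\in\{0,1\}$, multiply $Q'(s,b)$ by $y_v^b\prod_{u\in N(v)\cap X}x_u^b$ and apply the linear map $x_v^n\mapsto f_b(n+|N(v)\cap s|)$. This map is well defined modulo $p_b$. The sum over $b$ is $Q(s)$. We multiply by one $x_u$ at a time. This preserves homogeneity for the grading of the child, so \eqref{eq:size} bounds all intermediate tables.

At a join node, $Q(s)$ is the product of the two entries of the children. Let $\Sigma$ consist of the vectors for which both are non-zero. Both entries are homogeneous for the grading defined by $\Sigma$. By Lemma~\ref{lem:mult} and \eqref{eq:size}, all products together cost $c^{|X|}\cdot|X|^{O(1)}$ operations.

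The entry at the empty root bag is the required sum. Every intermediate value is a sum of at most exponentially many products of polynomially many numbers from a list of polynomial total length. Hence all values have polynomial length.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{m:alg} and~\ref{m:opt}(a)]
Replace $y_v$ by $\lambda y_v$ and interpolate in $\lambda$ to separate the sets by size. With indicator sequences and $y_v=1$, this counts the solutions of each size. For general sequences, the coefficient of $\lambda^k$ is a polynomial in the $y_v$ with one non-zero term for each solution of size $k$. Choose the $y_v$ at random from a set of $4(|G|+1)^2$ field elements. By the Schwartz--Zippel lemma, with probability at least $3/4$ none of the non-zero coefficients evaluates to zero.
\end{proof}

\section{Lower Bound for the Problem with Relations}

Throughout this section, $\rho\ne\{0\}$.

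\subsection{Providing States}
The following converse to Lemma~\ref{lem:sparse} takes the place of the managers of~\cite{F2,GSW}.

\begin{lemma}\label{lem:provider}
Let $(s^j,w^j)$, $j\in[B]$, be states of $k\ge0$ portals such that
\begin{enumerate}
\item[(P1)] $s^j\cdot w^l\equiv s^l\cdot w^j\pmod m$ for all $j,l$, and
\item[(P2)] each $s^j\cdot w^j$ is even, and is zero if $\sigma=\{0\}$.
\end{enumerate}
Then some graph with $k$ portals has partial solutions $S_1,\dots,S_B$ with these states, all containing equally many non-portals. The graph contains classes $C_1,\dots,C_B$ of $n$ non-portals each, where $C_j$ lies in $S_j$ and avoids the other $S_l$, and fewer than $n$ vertices lie outside the classes.
\end{lemma}
\begin{proof}
Fix $\beta\in\rho\setminus\{0\}$ and $\alpha\in\sigma$, with $\alpha>0$ unless $\sigma=\{0\}$.

We first add auxiliary portals, which are valid in all $B$ states, so that (P1) holds with equality and (P2) still holds. A \emph{round} takes a partition of $[B]$ and adds one portal for each part. This portal is selected with count $\alpha$ in the states of its part, and unselected with count $\beta$ in the others. A round leaves all differences $\Delta_{jl}=s^j\cdot w^l-s^l\cdot w^j$ unchanged.

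Two modified rounds change only $\Delta_{jl}=-\Delta_{lj}$. If all parts are singletons and the portal of $\{j\}$ gets count $\beta'\in\rho$ in state $l$, then $\Delta_{jl}$ changes by $\beta'-\beta$. If $\{j,l\}$ is a part and its portal gets count $\alpha'\in\sigma$ in state $l$, then $\Delta_{jl}$ changes by $\alpha'-\alpha$. Exchanging $j$ and $l$ reverses the sign. These changes generate $m\mathbb Z$, so we can make all $\Delta_{jl}$ zero.

Each round adds an element of $\sigma$ to every $s^j\cdot w^j$. If $\sigma$ lies in one parity class, these numbers keep a common parity, and one more round makes it even if necessary. Otherwise we add a round of singletons in which each portal gets, in its own state, an element of $\sigma$ of suitable parity.

Now take classes of large even size $n$. Join each original or auxiliary portal $i$ to $w^j_i$ vertices of $C_j$, using no class vertex twice. Let $S_j$ consist of $C_j$ and the portals selected in state $j$. Call a class vertex \emph{$l$-marked} if it is adjacent to a portal in $S_l$. The class $C_j$ has $s^l\cdot w^j$ such vertices.

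For $j\ne l$, we have $s^l\cdot w^j=s^j\cdot w^l$. Hence there is a matching between the $l$-marked vertices of $C_j$ and the $j$-marked vertices of $C_l$. Extend it to a $\beta$-regular bipartite graph between the two classes, and then delete it. Inside $C_j$ the number of $j$-marked vertices is even, and it is zero if $\alpha=0$. Extend a matching of these vertices to an $\alpha$-regular graph on $C_j$, and then delete the matching. Now every vertex of $C_j$ has $\alpha$ neighbors in $S_j$ and $\beta$ neighbors in every other $S_l$. Finally, regard the auxiliary portals as ordinary vertices. Each $S_j$ contains one of them per round.
\end{proof}

We call this graph a \emph{provider} and $S_1,\dots,S_B$ its \emph{options}. It may have further partial solutions. Taking $k=0$ and $B=2$ gives a graph with a \emph{free vertex}, one that lies in some $(\sigma,\rho)$-set and avoids another.

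A \emph{block} consists of two lists $(s^a,w^a)_{a\in[B]}$ and $(\bar s^b,\bar w^b)_{b\in[B]}$ of states of $k$ portals, each satisfying (P1) and (P2), for which the following matrix is non-singular:
\[
M[a,b]=\begin{cases}\prod_{i=1}^kf_{s^a_i}(w^a_i+\bar w^b_i)&\text{if }s^a=\bar s^b,\\0&\text{otherwise.}\end{cases}
\]
The block is \emph{exact} if $M$ is the identity and all $s^a$ have the same number of ones.

\begin{lemma}\label{lem:block}
If $1\le\gamma<c_{\sigma,\rho}$, there is a block in which $B$ is a power of two and $B>\gamma^k$. If $1\le\gamma<h^*$, with $h^*$ as in Main Theorem~\ref{m:opt}(b), there is such a block that is exact.
\end{lemma}
\begin{proof}
For one portal, the matrix of all states is block diagonal, and its two blocks are the Hankel matrices of $f_0$ and $f_1$. We choose a non-singular submatrix $M_1$ of order greater than $\gamma$.
\begin{itemize}
\item If $m=1$, we use both blocks.
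\item Let $m=2$, and let $r_0=r_1=r$ be odd. Each Hankel matrix splits into two parts according to the parity of the row. For a set of odd numbers the parts are transposes of each other, so the rank would be even. Hence both sets consist of even numbers. The parts are then the Hankel matrices of $n\mapsto f_s(2n)$ and of its shift, and the rank of the first exceeds that of the second by at most one. So the first has rank $(r+1)/2$. We use the even rows and columns of both blocks.
\item Otherwise we use only the block of larger rank.
\end{itemize}
Split the rows and the columns of $M_1^{\otimes j}$ according to the value of $s\cdot w$. This gives $O(j^2)$ submatrices. For large $j$, one of them contains a non-singular submatrix whose order is a power of two greater than $\gamma^j$. Let $M$ be its Kronecker square, so that $k=2j$ and all values $s\cdot w$ are even. If $\sigma=\{0\}$, selected portals have count zero, since $M_1$ has no zero row or column. Thus (P2) holds. Condition (P1) is void in the first case. In the second case both sides are even. In the third case, $s$ is the same for all states, and both sides equal the common value of $s\cdot w$.

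For an exact block, let $M_1$ have the rows $(s,a_i)$ and the columns $(s,b_i)$ given by the triangle in $\tau_s$. Use both values of $s$ if $m=1$, and only the larger triangle otherwise. The rows and columns of $M_1^{\otimes j}$ are indexed by words of pairs $(s,i)$. Keep a largest set of words that agree in the sum of the indices $i$, in the number of ones of $s$, in $s\cdot w$, and in $s\cdot\bar w$. This loses a factor $O(j^4)$. A non-zero entry requires equal vectors $s$ and, in each position, a column index that is at most the row index. As the sums agree, the two words are equal. We obtain an identity matrix and finish as before.
\end{proof}

\subsection{Construction of the Graph}\label{sec:grid}
Fix a block with $B=2^\ell>\gamma^k$. Let $\varphi$ be a 3-CNF formula with a path decomposition of width $p$. Assign one of $p+1$ bit positions to each variable so that variables in a common bag get different positions. Group the positions into $\lceil(p+1)/\ell\rceil$ \emph{registers} with values in $[B]$.

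Reading the decomposition from left to right gives a sequence of $L$ steps. A step either overwrites one bit with an arbitrary value or checks one clause. It is described by a $0/1$ transition matrix $C$ on at most three registers. The formula is satisfiable if and only if the number of runs of this sequence is positive.

For each register and each time $0\le j\le L$, create $k$ \emph{information vertices}. They are the portals of a \emph{left} provider for the first list of the block and of a \emph{right} provider for the second. Each relation below has whole providers as its scope, including their portals. It is zero unless the selection in each of them is an option, so we specify it as a function of the options.
\begin{itemize}
\item If step $j$ acts on $q$ registers with matrix $C$, add the relation $(M^{-1})^{\otimes q}C$ between their right providers at time $j-1$ and their left providers at time $j$.
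\item For each other register, add the relation $M^{-1}$ between the corresponding two providers.
\item Give each left provider at time $0$ the all-ones vector as its relation. Give each right provider at time $L$ the product of $M^{-1}$ and the all-ones vector.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:rel}]
Options $a$ and $b$ of a left and a right provider with the same portals combine to a valid selection exactly when $M[a,b]=1$. Summing over the options of the right providers therefore cancels each $M$ against an $M^{-1}$. What remains is the number of runs, so $Z\neq0$ if and only if $\varphi$ is satisfiable. The relations come from a finite set that depends only on the block.

For a path decomposition, process the relations in order of time. Keep one set of information vertices per register, and add the at most six providers of the current relation. Each provider belongs to only one relation, so the width is $kp/\ell+O(1)$. An algorithm with base $\gamma$ would thus solve 3-SAT with base $\gamma^{k/\ell}<2$.
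\end{proof}

For an exact block, all these relations are $0/1$-valued. We use this in Section~\ref{sec:mindec}.

\section{Realizing Relations}\label{sec:realize}

We now prove Lemma~\ref{lem:remove}, so $(\sigma,\rho)$ is non-trivial. We repeatedly replace relations by gadgets of bounded pathwidth. Handling each gadget in its own copy of a bag increases the width by only a constant.

A \emph{weight} $(a,b)$ is a relation on one vertex with value $a$ if the vertex is unselected and $b$ if it is selected. It is \emph{useful} if $a\ne0$ and $b/a\notin\{0,1,-1\}$. The main task is to make one useful weight available.

\subsection{Pendants and Interpolation}
A \emph{pendant} is a graph with a root $u$. It is attached to a vertex $v$ by the edge $uv$. Let $g_{st}$ count the selections in the pendant with $s_u=t$ for which all its vertices are valid, given that $s_v=s$. The matrix $g=(g_{st})$ is the \emph{signature}, and we identify a pendant with it. We write its rows as polynomials $g_s=g_{s0}+g_{s1}x$, and $g=(g_0;g_1)$.

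A \emph{decoration} $D=(D_0;D_1)$ is a row-wise product of pendants. Attaching all its factors to $v$ has the effect of replacing $f_s$ by $D_sf_s$ at $v$. The same rule defines the attachment of an arbitrary rational matrix $g$, a \emph{formal} pendant, and availability is defined as for relations. The signature $\one=(1;1)$ amounts to attaching nothing. A signature with $g_0f_0=af_0$ and $g_1f_1=bf_1$ acts as the weight $(a,b)$.

Attaching $D$ to a new root gives the pendant $\Phi(D)$ with entries
\[
\Phi(D)_{st}=f_t[x^sD_t].
\]
Thus \emph{column} $t$ of $\Phi(D)$ is a window determined by \emph{row} $t$ of $D$. The map $\Phi_D(g)=\Phi(Dg)$ is linear. It multiplies row $t$ of $g$ by the matrix $H_t(D)=(f_t[x^{i+j}D_t])_{i,j\in\{0,1\}}$ and stores the result as column $t$.

\begin{lemma}\label{lem:interp}
Let $\V$ be a space of signatures that contains $\one$. Let $\Gamma$ be a group generated by finitely many maps $\Phi_D$ that restrict to bijections of $\V$. Then every rational point $g$ in the Zariski closure of $\{\lambda\,\theta(\one):\lambda\in\Q,\ \theta\in\Gamma\}$ is available.
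\end{lemma}
\begin{proof}
The value $Z$ of an instance with $N$ copies of $g$ is a linear function of $g^{\otimes N}\in\operatorname{Sym}^N\V$. This space has dimension $O(N^3)$. Let $W_j$ be the span of the tensors $\theta(\one)^{\otimes N}$, where $\theta$ is a product of at most $j$ generators, without inverses. The chain $W_0\subseteq W_1\subseteq\cdots$ becomes constant after $O(N^3)$ steps. We find a basis of its limit $W$, consisting of such tensors, in polynomial time.

The space $W$ is invariant under the generators and hence under their inverses. So it contains $\theta(\one)^{\otimes N}$ for all $\theta\in\Gamma$. Membership in $W$ is a polynomial condition, so $W$ also contains $g^{\otimes N}$. We express $g^{\otimes N}$ in the basis. Each basis element comes from attaching either nothing or a path whose vertices carry decorations of constant size. Its value is therefore given by one oracle call.
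\end{proof}

The reduction uses only finitely many values of $f_0$ and $f_1$. The next lemma is our source of asymmetry.

\begin{lemma}\label{lem:ratio}
Let $f$ be the indicator of a non-empty set $\tau\ne\{0\}$, and let $h=p+qx$ with $p,q>0$. For large $i$, the numbers $f[h^i]$ and $f[xh^i]$ are positive. Their ratio takes infinitely many values, unless $\tau=\N$, or $\tau$ is a parity class and $p=q$.
\end{lemma}
\begin{proof}
Normalize $p+q=1$, and let $X_i$ be binomial with parameters $i$ and $q$. Then $a_i=f[h^i]=\Pr[X_i\in\tau]$ and $b_i=f[xh^i]=\Pr[X_i+1\in\tau]$, and both are eventually positive. If $\tau$ is finite, then $b_i/a_i=\Theta(1/i)$. So let $\tau$ be infinite, and suppose that the ratio takes finitely many values.

Within distance $i^{2/3}$ of the mean, consecutive values of $X_i$ have probabilities with ratio $1+O(i^{-1/3})$. The remaining values have total probability $\exp(-\Omega(i^{1/3}))$. Hence $b_i/a_i\to1$ along the indices with $a_i\ge1/i$, and so $b_i=a_i$ for all large such indices. There are arbitrarily large such indices, since $\Pr[X_i=n]=\Omega(i^{-1/2})$ for $i=\lceil n/q\rceil$. Moreover, $a_{i+1}=pa_i+qb_i$, so the property passes from a large $i$ to $i+1$.

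Thus $f[(1-x)h^j]=0$ for all $j$ from some $i$ on. The powers of $h$ span all polynomials, so $(1-x)h^if=0$. By Fact~\ref{fact}(ii), the minimal polynomial of $f$ divides $x^2-1$, and it has the root $-1$ only if $p=q$.
\end{proof}

\subsection{A Useful Weight for $m\ne1$}

\begin{lemma}\label{lem:structured}
If $m\ne1$, some pendant acts as a useful weight.
\end{lemma}
\begin{proof}
A graph rooted at a free vertex gives a pendant $g$ with $g_0=p+qx$ and $p,q>0$. Apply Lemma~\ref{lem:sparse} with the attachment vertex as the only portal. The states $(0,0)$ and $(0,1)$ both occur, so no partial solution selects the portal. Hence $g_1=0$. For $i\ge1$, the pendant $\Phi(g^i)$ therefore acts as the weight $(f_0[g_0^i],f_0[xg_0^i])$. Since $\rho\ne\N$, Lemma~\ref{lem:ratio} finishes the proof unless $\rho$ is a parity class and $p=q$.

So let $\rho$ be a parity class. Then $\sigma$ is a proper subset of a parity class, and we need a free vertex with $p\ne q$. We give graphs with $n$ twins in which $\binom ni\omega(i)$ solutions select exactly $i$ twins. The sequence $\omega$ will be independent of $n$, take finitely many values, be positive at some $i>0$, and be non-constant on a parity class.

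If $\sigma$ and $\rho$ have different parities, take $K_n$. Then $\omega(0)=f_0(0)$ and $\omega(i)=f_1(i-1)$ for $i>0$, as required.

If $\sigma\subset\rho$, take $K_{n,n'}$ for a fixed $n'$. Selecting $i$ and $j$ vertices on the two sides is valid exactly when $i,j\in\rho$, and $i>0$ implies $j\in\sigma$, and $j>0$ implies $i\in\sigma$. Let $J$ be the number of non-empty subsets of $[n']$ whose size lies in $\sigma$. For positive $i\in\rho$ we get $\omega(i)=f_1(0)+f_1(i)J$. If $\sigma=\{0\}$, take $n'=2$, so that $\omega(0)=2$ and $\omega(2)=1$. Otherwise choose $n'$ with $J\ge2$. Then either $\omega$ is non-constant on the positive elements of $\rho$, or $\sigma=\Ev\setminus\{0\}$ and $\omega(0)=1<\omega(2)$.

A fixed twin has $p=\omega[(1+x)^{n-1}]$ and $q=\omega[x(1+x)^{n-1}]$, and both are positive for large $n$. If $p=q$ for all large $n$, then some polynomial $(1-x)(1+x)^j$ annihilates $\omega$. By Fact~\ref{fact}(ii), $\omega$ is then constant on each parity class, a contradiction.
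\end{proof}

\subsection{A Useful Weight for $m=1$}
First let $\sigma\subseteq\Ev$. Then $\rho$ is not a parity class. Every pendant has $g_{11}=0$, since otherwise the attachment vertex would be the only vertex of odd degree in the selected subgraph. Let $g$ be rooted at a free vertex. If $\rho=\N$, then $g$ acts as the useful weight $(g_{00}+g_{01},g_{00})$. If $\rho\ne\N$ and $0\notin\sigma$, then column $1$ of $\Phi(g^i)$ is zero, and Lemma~\ref{lem:ratio} gives a useful weight.

Two cases remain: the \emph{general case} $\sigma\not\subseteq\Ev$, and the \emph{even case}, where $0\in\sigma\subseteq\Ev$ and $\rho\notin\{\N,\Ev,\Od\}$. Call a pendant \emph{full} if all its entries are positive, except for $g_{11}$ in the even case.

Full pendants exist by Lemma~\ref{lem:provider}, because (P1) is void. Take $\beta\in\rho\setminus\{0\}$. In the even case, give the root the states $(0,\beta)$, $(0,\beta-1)$, and $(1,0)$. In the general case, take an odd $\alpha\in\sigma$, and give the root the states $(0,\beta)$, $(0,\beta-1)$, $(1,\alpha)$, and $(1,\alpha-1)$. To satisfy (P2), add a second portal with state $(1,\alpha)$ when the root has this state, and with state $(0,\beta)$ otherwise. It is always valid.

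A \emph{family} is an irreducible variety $Y$ in the complex projective space of signatures in which the full pendants are Zariski dense. For large $k$, the image under $\Phi$ of a product of $k$ full pendants is full. Hence the closure $\Phi(Y^k)$ of the images of products of $k$ points of $Y$ is again a family. Row $s$ \emph{varies} on $Y$ if the ratio $g_{s1}/g_{s0}$ is not constant on $Y$.

\begin{lemma}\label{lem:family}
There is a family on which row $0$ varies and, in the general case, row $1$ varies too.
\end{lemma}
\begin{proof}
We first find infinitely many non-proportional full pendants. Let $g$ be full. Lemma~\ref{lem:ratio}, applied to the columns of $\Phi(g^i)$, provides them unless one set is $\N$, the other is a parity class $\tau_t$, and $g_t$ is proportional to $1+x$. In that case, column $s$ of $\Phi(g^i)$ is $\delta_s\,g_s(1)^i\,(1,1)$, where $\delta_s\in\{1,\frac12\}$ is the density of $\tau_s$. If $g_0(1)\ne g_1(1)$, these pendants are non-proportional. Otherwise $\Phi(g)$ is full and its rows are proportional to $1+2x$ or $2+x$, so we can use it in place of $g$. Thus some component $Y$ of the closure of the full pendants is a family that is not a point.

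Consider the even case, and suppose that row $0$ does not vary on $Y$. Scale the points so that this row is constant; then $g_{10}$ is not constant. In $\Phi(Y^k)$, entry $(0,0)$ is constant and entry $(0,1)$ is a product of $k$ values of $g_{10}$. So row $0$ varies there.

Consider the general case, and suppose that row $s$ does not vary on $Y$. Scale the points so that this row is constant, and put $t=1-s$. Then column $s$ of $\Phi(Y^k)$ is constant and positive. Let $\delta=g_t-g'_t\neq0$ for two full pendants $g,g'\in Y$, and let $d\in\{0,1\}$.

We claim that if $x^d\delta f_t\ne0$, then entry $(d,t)$ of $\Phi(Y^k)$ is non-constant for all large $k$. Otherwise $x^d\delta f_t$ vanishes on all $g_t^a(g'_t)^b$ with $a+b=k-1$. If $g_t$ and $g'_t$ are proportional, this contradicts positivity. If not, these products span all polynomials of degree less than $k$, which is a contradiction for large $k$.

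We always have $\delta f_t\ne0$. Indeed, $\delta f_t=0$ would force $\tau_t=\N$ and make $\delta$ a multiple of $1-x$. But for $\tau_t=\N$ every pendant has $g_{tt}=g_{st}$. This entry is constant on $Y$, so the coefficient of $x^t$ in $\delta$ is zero.

If some $\delta$ also has $x\delta f_t\ne0$, both rows vary on $\Phi(Y^k)$, and we are done. Otherwise $(0,t)$ is the only non-constant entry of $\Phi(Y^k)$. We repeat the argument with this family. Its row $1$ is constant, and the differences of its row $0$ are multiples of $x^t$. Either we are done, or we get a family whose only non-constant entry is $(0,0)$. A third application then succeeds, because $\delta$ is a constant and $xf_0\ne0$.
\end{proof}

Fix such a family $Y$ and a large $k$. A \emph{generic} decoration is a product of $k$ full pendants of $Y$ that avoids finitely many specified proper closed subsets of $Y^k$. Such decorations exist by density. If row $s$ varies, then $D_s$ is, up to a scalar, a generic polynomial of degree $k$.

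Let $\V$ be the space of signatures with $g_{00}=g_{10}$ if $\rho=\N$, with $g_{01}=g_{11}$ if $\sigma=\N$, and with $g_{11}=0$ in the even case. At most one of these conditions applies; if none does, $\V$ contains all signatures. Call index $t$ \emph{thin} if $\tau_t=\N$, or if $t=1$ in the even case. Call $D$ \emph{regular} if $f_t[D_t]\ne0$ for a thin $t$ and $H_t(D)$ is non-singular for every other $t$.

If $D$ is regular, then $\Phi_D$ is a bijection of $\V$. Indeed, it maps $\V$ into $\V$. If $\Phi_D(g)=0$, then $g_t=0$ for non-thin $t$ and $g_t(1)=0$ for thin $t$, and the equation defining $\V$ gives $g=0$.

A generic decoration is regular. For thin $t$ this follows from positivity. For other $t$ we have $r_t\ge2$. By Fact~\ref{fact}(i), $H_t(D)$ is then generic in a space of symmetric $2\times2$ matrices of dimension at least two, and such a space contains a non-singular matrix.

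\begin{lemma}\label{lem:unstructured}
If $m=1$, a useful weight is available.
\end{lemma}
\begin{proof}
Only the general and the even case remain. We use standard facts on linear algebraic groups~\cite{Borel}, stated where they are needed.

\emph{Case 1: $\rho\notin\{\N,\Np,\Ev,\Od\}$.}
Let $D$ be regular. By Lemma~\ref{lem:interp}, the formal pendant $y=\Phi_D^{-1}(\one)$ is available. Column $1$ of $\one$ is zero, so $y_1f_1=0$. In other words, a vertex that carries $y$ contributes only when it is unselected. Column $0$ of $\one$ shows that $\psi=y_0f_0$ satisfies $\psi[D_0]=\psi[xD_0]=1$.

If $\psi$ had rank one, it would therefore be a non-zero constant sequence. Then $\rho$ would be infinite and of rank at most two, contrary to Fact~\ref{fact}(iii). So $\psi$ has rank at least two. For a generic decoration $D'$, the gadget $\Phi(yD')$ acts as the weight $(\psi[D'_0],\psi[xD'_0])$, which is useful by Fact~\ref{fact}(i).

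\medskip
In the remaining cases $r_0\le2$. Let $A_t$ be the quotient of $\Q[x]$ by the minimal polynomial of $f_t$, except that $A_1=\Q[x]/(x)$ in the even case.

\emph{Case 2: $\rho\in\{\N,\Np,\Ev,\Od\}$, $\sigma\not\subseteq\Ev$, and $r_1\ge3$.}
Through its rows, $\V$ is the direct sum of $A_0$ and the space of polynomials of degree at most one. Fix a regular $D$. For regular $D'$, the map $\Phi_D^{-1}\Phi_{D'}$ multiplies row $0$ by $D'_0/D_0\in A_0$, and row $1$ by the matrix $H_1(D)^{-1}H_1(D')$. Since $r_1\ge3$, the matrix $H_1(D')$ is, for generic $D'$ and up to a scalar, a generic symmetric matrix. So $H_1(D)^{-1}H_1(D')$ is a generic self-adjoint operator for the form $H_1(D)$. We may thus choose two decorations $D'$ for which the twelfth powers of these operators have no common eigenvector.

Every proper closed subgroup of $\mathrm{PGL}_2(\mathbb C)$ is finite, fixes a point of the projective line, or normalizes a maximal torus. Moreover, the order of a torsion element of $\mathrm{PGL}_2(\Q)$ divides $12$. Hence our two operators generate a Zariski dense subgroup of $\mathrm{PGL}_2$. Their commutator subgroup is then dense in $\mathrm{SL}_2$. As $A_0$ is commutative, commutators act trivially on row $0$. So the closure of the group contains the map that fixes row $0$ and applies $\operatorname{diag}(2,\frac12)$ to row $1$. It sends $\one$ to a signature that acts as the weight $(1,2)$, and Lemma~\ref{lem:interp} applies.

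\emph{Case 3: all other pairs.}
By Fact~\ref{fact}(iii) and $m=1$, these are the pairs in Table~\ref{tab:small}. Now the empty decoration is regular, and the rows identify $\V$ with $A_0\times A_1$. For a pendant $g$, the map $\Phi_\one^{-1}\Phi_g$ is multiplication by $g$. Its eigenvalues on $A_t$ are the values of $g_t$ at the roots of the polynomial defining $A_t$.

Let $P_0=\one$ and $P_{n+1}=\Phi(P_n)$, so that $P_n$ is a path attached at one end. For each pair, the table gives a pendant with non-zero eigenvalues, together with a prime. The valuation at this prime is constant on the eigenvalues of $A_0$, constant on those of $A_1$, and the two constants differ.

Consider the Zariski closure of the group generated by this multiplication map and the scalars. It contains the semisimple part of the map. Hence it contains every operator that is scalar on the generalized eigenspaces and satisfies the same homogeneous monomial relations as the eigenvalues. Taking valuations shows that in each such relation the exponents belonging to $A_1$ sum to zero. So the closure contains the operator that is $1$ on $A_0$ and $2$ on $A_1$. By Lemma~\ref{lem:interp}, the weight $(1,2)$ is available.
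\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{lllllc}
\toprule
$\rho$&$\sigma$&pendant&$(g_0;g_1)$&eigenvalues on $A_0\mid A_1$&prime\\
\midrule
$\N$&$\Np$&$P_2$&$(1+x;\,1+2x)$&$2\mid1,3$&2\\
&$\{1\}$&$P_2$&$(1+x;\,1+x)$&$2\mid1$&2\\
&$\{0,1\}$&$P_1$&$(1+x;\,1+x)$&$2\mid1$&2\\
&$\Od$&$P_4$&$(3+x;\,3+2x)$&$4\mid5,1$&2\\
\midrule
$\Np$&$\N$&$P_3$&$(2+3x;\,3+3x)$&$2,5\mid6$&3\\
&$\Np$&$P_4$&$(2+2x;\,3+3x)$&$2,4\mid3,6$&3\\
&$\{1\}$&$P_4$&$(1;\,2+x)$&$1,1\mid2$&2\\
&$\{0,1\}$&$P_3$&$(2+2x;\,3+x)$&$2,4\mid3$&3\\
&$\Od$&$P_{11}$&$(3+2x;\,6+4x)$&$3,5\mid10,2$&2\\
&even case&$P_4$&$(1+2x;\,2)$&$1,3\mid2$&2\\
\midrule
$\Ev$&$\N$&$P_4$&$(1+3x;\,2+3x)$&$4,-2\mid5$&5\\
&$\Np$&$\Phi(P_1P_5)$&$(1+4x;\,2+4x)$&$5,-3\mid2,6$&2\\
&$\{0,1\}$&$P_5$&$(1+2x;\,2+x)$&$3,-1\mid2$&2\\
\midrule
$\Od$&$\N$&$P_1$&$(x;\,1+x)$&$1,-1\mid2$&2\\
&$\Np$&$\Phi(P_2P_3)$&$(1+4x;\,2+4x)$&$5,-3\mid2,6$&2\\
&$\{0,1\}$&$P_7$&$(3+2x;\,3+x)$&$5,1\mid3$&3\\
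\bottomrule
\end{tabular}
\caption{The pendants for Case 3. Under $\Phi$, a row $p+qx$ becomes the column $(p+q,p+q)$ for $\N$, $(q,p+q)$ for $\Np$, $(p+q,p)$ for $\{0,1\}$, $(q,p)$ for $\{1\}$ and $\Od$, and $(p,q)$ for $\Ev$. In the even case, a constant row $p$ becomes $(p,0)$.}\label{tab:small}
\end{table}

\subsection{From Weights to Relations}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
\emph{All weights.} By Lemmas~\ref{lem:structured} and~\ref{lem:unstructured}, some useful weight, normalized to $(1,\lambda)$, is available. Repeating it gives $(1,\lambda^j)$, and these values are distinct. If an instance uses a bounded number of different weights, interpolation therefore yields $Z$ as a polynomial in all of them. So every finite set of weights is available, including $(1,0)$ and $(0,1)$.

A \emph{variable} is the free vertex in a private copy of its graph, weighted so that each of its two states counts once. Let NAND be the relation that forbids two vertices from both being selected. A binary relation whose only zero is at $(1,1)$ equals NAND up to weights.

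\emph{NAND for $\rho\ne\N$.} Take a vertex of weight $(1,0)$. It is never selected, so it does not affect its neighbors. Join it to $v$, to $v'$, and to $k$ variables of weights $(1,\lambda_i)$. This imposes on $v,v'$ the relation $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, where $(a,b,c)$ is the window of $\prod_i(1+\lambda_ix)f_0$.

Since $r_0\ge2$, for large $k$ the multiples of these windows are Zariski dense in a space of dimension at least two. Neither $a$ nor $b$ vanishes on that space, and the non-degenerate cones $ac=\pm b^2$ contain no plane. We may thus assume $ab(ac-b^2)(ac+b^2)\ne0$. If $c=0$, we have NAND up to weights. Otherwise, join two copies of the relation through a variable of weight $(c^2,-b^2)$. The result is
\[
(ac-b^2)\begin{pmatrix}ac+b^2&bc\\bc&0\end{pmatrix},
\]
which is again NAND up to weights.

\emph{NAND for $\rho=\N$.} Now only selected vertices are constrained, and $\sigma\ne\N$. Take a path $v,a,z,b,v'$, and give $a,z,b$ the weights $(1,\varepsilon),(1,-1),(1,\varepsilon)$. We arrange that, when selected, $a$ and $b$ are constrained by a shift $\phi$ of $f_1$, and $z$ by a shift $\phi'$ with $\phi'(0)=1$. The terms in which $a$ and $b$ are both unselected then cancel. The terms in which $a$ is selected and $b$ is not sum to
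\[
\varepsilon\bigl(\phi(s_v)-\phi'(1)\,\phi(s_v+1)\bigr).
\]

If $\sigma=\{q,q+1,\dots\}$ with $q\ge1$, take $\phi=x^{q-1}f_1$ and $\phi'=x^qf_1$. Each shift by one is obtained by attaching a copy of $K_{q+1}$ whose vertices have weight $(0,1)$.

Otherwise there is $k\in\sigma$ with $k+1\notin\sigma$, and we take $\phi=\phi'=x^kf_1$. To obtain this shift at a vertex, join it completely to a copy of $K_k$ whose vertices have weight $(1,\varepsilon^{-2})$. If the vertex is unselected, the clique contributes a non-zero Laurent polynomial $R(\varepsilon)$. If it is selected, the clique contributes $\varepsilon^{-2k}(x^k+O(\varepsilon^2))$. The additional weight $(1,\varepsilon^{2k}R(\varepsilon))$ therefore gives the shift up to the factor $R(\varepsilon)$ and an error $O(\varepsilon^2)$.

In both situations the displayed term is $\pm\varepsilon(1-s_v)$. It is non-zero only if $v$ is unselected, and then the selected neighbor $a$ is harmless. The same holds for $b$ and $v'$. After removing the factors $R$, the gadget thus contributes $\pm\varepsilon(2-s_v-s_{v'})+O(\varepsilon^2)$. With $N$ such gadgets, we compute $Z$ as a polynomial in $\varepsilon$ and take the coefficient of $\varepsilon^N$. This realizes the relation $2-s_v-s_{v'}$, which is NAND up to weights.

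\emph{All relations.} A variable of weight $(1,\lambda)$ that is joined by NAND to $v_1,\dots,v_k$ gives the relation $1+\lambda\prod_i(1-s_{v_i})$. For $k=2$ and $\lambda=-1$ this is OR. Together with NAND it gives disequality, and hence negated copies of vertices. For each $e\in\{0,1\}^k$ we thus obtain the relation with value $1+\lambda$ at $e$ and value $1$ elsewhere. Every weighted relation is a product of such relations.
\end{proof}

\section{Minimization and Decision}\label{sec:mindec}

Let $\alpha=\min\sigma$ and $\beta=\min\rho\ge1$. We start from the instance of Section~\ref{sec:grid} for an exact block, with $B>\gamma^k$ as in Lemma~\ref{lem:block}. It has a solution satisfying all relations if and only if $\varphi$ is satisfiable. It suffices to remove the relations at an additive cost in width.

We use an observation from~\cite{GSW}: \emph{if $\beta\ge2$, a pendant $K_{\alpha+1}$ is entirely selected in every solution.} For $\alpha=0$, its only vertex has degree less than $\beta$. For $\alpha\ge1$, if no vertex other than the root were selected, such a vertex would have fewer than $\beta$ selected neighbors. So one of them is selected, and it needs all its $\alpha$ neighbors.

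\subsection{Lower Bound for Minimization}
As in~\cite{GSW,GM}, a tight budget will enforce the relations.

\begin{proof}[Proof of Main Theorem~\ref{m:opt}(b)]
For each relation, add a provider without portals, called a \emph{selector}, with one option for each accepted tuple. Call all vertices present so far \emph{real}. Partition them into parts: each left provider with its portals, each right provider without its portals, and each selector. Within a part, all options select equally many vertices. Let $\kappa$ be the sum of these numbers.

For a set $T$ of options of a provider or selector, a \emph{$T$-transversal} contains one vertex of the class $C_a$ for each $a\in T$. Write $\bar T$ for the set of the other options. We define \emph{clauses}, which are sets of real vertices.
\begin{enumerate}
\item[(1)] For each provider and selector, take every transversal of all its options.
\item[(2)] Let $u$ be a vertex of a provider outside the classes, and let $T$ consist of the options that select $u$. Take $u$ together with any $\bar T$-transversal.
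\item[(3)] Let $u$ be in class $C_a$ of a provider, and let $T$ consist of the options of its selector in which this provider has option $a$. Take $u$ together with any $\bar T$-transversal of the selector.
\end{enumerate}
A solution of the instance with relations, extended to the selectors, has $\kappa$ real vertices and meets every clause exactly once.

Conversely, let a selection meet every clause and contain at most $\kappa$ real vertices. By (1), each provider and selector has a fully selected class. Two full classes cost more than any option. If only $C_a$ is full, then (2) forces all of option $a$. So the bound $\kappa$ is attained, and every part is selected exactly as in one option. The portals required by a right provider are selected, and their number equals the number of selected portals. So the right providers are in options too. By (3), all relations hold.

Now add $\kappa+1$ \emph{observers} for every clause. Each is adjacent to the vertices of the clause and carries $\beta-1$ pendants $K_{\alpha+1}$. The budget is $\kappa$ plus the total size of these cliques. Observers can be handled one at a time, so the width grows by a constant.

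A solution with relations extends within the budget: we select the cliques, and every observer is unselected with exactly $\beta$ selected neighbors. Conversely, every $(\sigma,\rho)$-set contains the cliques. If it missed a clause, all $\kappa+1$ observers of that clause would have to be selected, exceeding the budget. So a set within the budget meets every clause. It then contains exactly $\kappa$ real vertices and no observer, and it restricts to a solution with relations.
\end{proof}

\subsection{Lower Bound for Decision}

\begin{theorem}\label{thm:dec}
Suppose that $0\notin\rho$, $\alpha+1\notin\sigma$, and $\beta+1\notin\rho$. Suppose also that $\beta+2\notin\rho$, or that $\beta=1$ and $\alpha+2\notin\sigma$. Then the lower bound of Main Theorem~\ref{m:opt}(b) holds for the decision problem.
\end{theorem}
\begin{proof}
A \emph{$t$-pin} is a pendant that can be completed exactly when its attachment vertex $v$ has $s_v=t$, and that gives $v$ no selected neighbor. A \emph{blocker} can be completed exactly when $v$ is unselected, and it gives $v$ one selected neighbor. A root that carries $\beta$ blockers is a $0$-pin. We construct a blocker in every case except (4), where $\beta=1$ and we construct a $0$-pin directly. Gadgets (1), (2), and (5) are taken from~\cite{GSW}.
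\begin{enumerate}
\item[(1)] If $\beta\ge2$, a pendant $K_{\alpha+1}$ is a blocker.
\end{enumerate}
From now on $\beta=1$.
\begin{enumerate}
\item[(2)] If $\alpha\ge2$, take $K_{\alpha+1}$ and add a leaf at a vertex other than the root. The leaf is unselected, so its neighbor is selected, and hence so is the whole clique. This is a blocker.
\item[(3)] If $\alpha=1$ and $3\notin\sigma$, take a path on four vertices, rooted at an inner vertex. The leaves force both inner vertices to be selected. These can have no further selected neighbor, so this is a blocker.
\item[(4)] Let $\alpha=1$ and $3\notin\rho$. A pendant $K_2$ can always be completed, and its root is always selected. Take adjacent vertices $z,u$ that each carry such a pendant, with $u$ as the root. Since $2\notin\sigma\cup\rho$, the vertex $z$ forces $u$ to be unselected. Since $2,3\notin\rho$, both $z$ and $v$ are then unselected. This is a $0$-pin.
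\item[(5)] If $\alpha=0$ and $3\notin\rho$, take a root with two leaves. If the root were unselected, both leaves would be selected, giving it two or three selected neighbors. So the root is selected, and this is a blocker.
\item[(6)] If $\alpha=0$ and $2\notin\sigma$, take a $4$-cycle. Each of the three vertices other than the root has exactly one selected vertex in its closed neighborhood. So only the vertex opposite the root is selected, and the root needs $v$. This is a $1$-pin. A root that carries a $1$-pin is a blocker.
\end{enumerate}
The hypothesis ensures that one of these cases applies.

An \emph{observer} is a vertex that carries a $0$-pin and $\beta-1$ blockers. Joined to one vertex, it is a $1$-pin. Joined to two vertices, it imposes disequality, and with a free vertex we also get equality. Joined to three vertices, it imposes 1-in-3 if $\beta+2\notin\rho$, and odd parity otherwise.

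In the latter case, $\beta=1$ and $\alpha+2\notin\sigma$. Take three copies of $K_{\alpha+1}$ and join corresponding vertices into triangles. Impose equality within each copy and odd parity on one representative from each copy. Selecting one copy is valid, and selecting all three is not. So the representatives satisfy exactly 1-in-3, and equalities tie them to any three given vertices.

By Schaefer's theorem~\cite[Theorem~3.0]{Schaefer}, every Boolean relation is an existentially quantified conjunction of 1-in-3 constraints and constants. We use free vertices for the quantified variables, and equal copies for repeated variables. Each relation is thus replaced by a gadget of constant size that gives no selected neighbor to its scope.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:dec}]
The sets have ranks $m_\sigma$ and $m_\rho$ and triangles of the same orders, and $m=\gcd(m_\sigma,m_\rho)$. If $m=2$, both ranks are even. Hence $c=c_{\sigma,\rho}=h^*$, and Main Theorem~\ref{m:alg} gives the algorithm. Both moduli are at least two, so $\alpha+1\notin\sigma$ and $\beta+1\notin\rho$. If $\beta+2\in\rho$, then $\rho=\Od$ and $m_\sigma\ge3$, so $\beta=1$ and $\alpha+2\notin\sigma$. Theorem~\ref{thm:dec} gives the lower bound.
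\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bini} D. Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo} 17, 1980.
\bibitem{Borel} A. Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.
\bibitem{BCLP} C. Brand, R. Curticapean, B. Li, and K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410.
\bibitem{CJ} Y. Caro and M. S. Jacobson. On non-$z\pmod k$ dominating sets. \emph{Discuss. Math. Graph Theory} 23, 2003.
\bibitem{Chapelle} M. Chapelle. W[1]-hardness of some domination-like problems parameterized by tree-width. arXiv:1004.2642.
\bibitem{CLN} R. Curticapean, N. Lindzey, and J. Nederlof. A tight lower bound for counting Hamiltonian cycles via matrix rank. SODA 2018.
\bibitem{CM} R. Curticapean and D. Marx. Tight conditional lower bounds for counting perfect matchings on graphs of bounded treewidth, cliquewidth, and genus. SODA 2016.
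\bibitem{Cygan} M. Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{F1} J. Focke, D. Marx, F. Mc Inerney, D. Neuen, G. S. Sankar, P. Schepper, and P. Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part I: Algorithmic results. arXiv:2211.04278.
\bibitem{F2} J. Focke, D. Marx, F. Mc Inerney, D. Neuen, G. S. Sankar, P. Schepper, and P. Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part II: Hardness results. arXiv:2306.03640.
\bibitem{GM} J. Greilhuber and D. Marx. The price of being partial: Complexity of partial generalized dominating set on bounded-treewidth graphs. arXiv:2506.01645.
\bibitem{GSW} J. Greilhuber, P. Schepper, and P. Wellnitz. Residue domination in bounded-treewidth graphs. STACS 2025; arXiv:2403.07524.
\bibitem{GMNPR} C. Groenland, I. Mannens, J. Nederlof, M. Piecyk, and P. Rz\k{a}\.{z}ewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic matrix parameters. ICALP 2024.
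\bibitem{JN} B. M. P. Jansen and J. Nederlof. Computing the chromatic number using graph decompositions via matrix rank. \emph{Theoret. Comput. Sci.} 795, 2019.
\bibitem{Lampis} M. Lampis. The primal pathwidth SETH. SODA 2025.
\bibitem{LV} M. Lampis and M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809.
\bibitem{Lech} C. Lech. A note on recurring series. \emph{Ark. Mat.} 2, 1953.
\bibitem{LMS} D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{MSS} D. Marx, G. S. Sankar, and P. Schepper. Anti-factor is FPT parameterized by treewidth and list size (but counting is hard). arXiv:2110.09369.
\bibitem{Rooij} J. M. M. van Rooij. Fast algorithms for join operations on tree decompositions. arXiv:2006.01588.
\bibitem{Schaefer} T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.
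\bibitem{Telle} J. A. Telle. Complexity of domination-type problems in graphs. \emph{Nordic J. Comput.} 1, 1994.
\bibitem{TP} J. A. Telle and A. Proskurowski. Practical algorithms on partial $k$-trees with an application to domination-like problems. WADS 1993.
\bibitem{Vadhan} S. P. Vadhan. The complexity of counting in sparse, regular, and planar graphs. \emph{SIAM J. Comput.} 31, 2001.
\end{thebibliography}

\end{document}
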